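\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\R{\mathbb{R}}
\def\Sp{\mathbb{S}}
\def\EE{\mathbb{E}}
\def\II{\mathbb{I}}
\def\mcL{\mathcal{L}}
\def\mcM{\mathcal{M}}
\def\mcH{\mathcal{H}}
\def\mcO{\mathcal{O}}
\def\mcN{\mathcal{N}}
\def\mcR{\mathcal{R}}
\newcommand{\norm}[1]{\left\| #1 \right\|}

\begin{document}

\title[Large data scattering for Vlasov-Maxwell-Fokker-Planck]{Large Data Scattering for the three-dimensional relativistic Vlasov-Maxwell-Fokker-Planck system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Michalowski and Pankavich \cite{MP} constructed global solutions of the Lorentz-invariant Vlasov-Maxwell-Fokker-Planck system in one and one-half dimensions. We consider the full three-dimensional system and determine the large time behavior of the particle distribution for finite energy data of any size, without symmetry or smoothness. The distribution is asymptotically free in $L^1$, all of the charge reaches null infinity, and the particle energies follow a universal thermal law with temperature $t$. The proof rests on a new monotone quantity, which couples a modified relative entropy to the Maxwell stress tensor. The same method shows that large solutions of the classical Vlasov-Maxwell-Fokker-Planck system with friction converge to a Gaussian.
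\end{abstract}

\maketitle

\section{Introduction}

A plasma of finite total charge, released into empty space, is expected to disperse, and the forces that it exerts on itself should then become negligible. Proving this is difficult when the initial state is large, since the particles may exchange a great deal of energy with the electromagnetic field before they separate. We study this question for particles which also undergo random collisions with a background medium.

With all physical constants equal to one, the Lorentz-invariant model for such a plasma is the relativistic Vlasov-Maxwell-Fokker-Planck system
\begin{equation}\label{RVMFP}\tag{RVMFP}
\left\{\begin{gathered}
\partial_t f+\hat v\cdot\nabla_x f+K\cdot\nabla_v f=\nabla_v\cdot(D\nabla_v f),\\
K=E+\hat v\times B,\qquad D=v_0^{-1}(\II+v\otimes v),\\
\rho=\int f\,dv,\qquad j=\int \hat v f\,dv,\\
\partial_tE=\nabla\times B-j,\quad \partial_tB=-\nabla\times E,\quad \nabla\cdot E=\rho,\quad\nabla\cdot B=0 .
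\end{gathered}\right.
\end{equation}
The unknowns are the particle distribution $f(t,x,v)\ge0$ and the fields $E(t,x)$, $B(t,x)$, where $t\geq 0$ and $x,v\in\R^3$. We write $v_0=\sqrt{1+|v|^2}$ and $\hat v=v/v_0$. The collision operator is that of Dudley's relativistic Brownian motion \cite{Dud66}, and its coupling to Maxwell's equations was proposed by Alc\'antara and Calogero \cite{AC}. We will also treat the classical system with friction,
\begin{equation}\label{VMFP}\tag{VMFP}
\partial_t f+v\cdot\nabla_x f+(E+v\times B)\cdot\nabla_v f=\nabla_v\cdot(\nabla_v f+vf),
\end{equation}
which is coupled to the same field equations through $j=\int vf\,dv$.

Let us first recall what is known without collisions. Global weak solutions were constructed by DiPerna and Lions \cite{DPL}; see also \cite{Rein}. A proof of global classical solvability of the relativistic system for large data has appeared in the recent preprint \cite{OAI}, which we do not use. Precise asymptotics have been obtained by perturbative methods. Small solutions decay \cite{GS}, as do solutions with a small distribution and a large field \cite{WY}. They scatter along logarithmically corrected trajectories \cite{Big,PBA}, while linear scattering in $L^1$ fails in general \cite{Bre}. The asymptotic behavior of large solutions is singled out as an open problem in \cite{MPB}.

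In the presence of diffusion, global classical solutions with large data were obtained in one and one-half dimensions by Michalowski and Pankavich \cite{MP} for \eqref{RVMFP}, and by Pankavich and Schaeffer \cite{PS} for nonrelativistic velocities. In three dimensions, Yang and Yu \cite{YY} and Chae \cite{Chae} studied small perturbations of a homogeneous Maxwellian. For the electrostatic system with finite mass, Carrillo, Soler, and V\'azquez \cite{CSV} showed that sufficiently decaying solutions approach the fundamental solution of the linear equation. We know of no corresponding result in the literature for \eqref{RVMFP} or \eqref{VMFP}, even for small data.

Several obstacles stand in the way. The collisions in \eqref{RVMFP} heat the plasma, so the total energy grows linearly, and nothing obviously prevents a fixed fraction of it from passing to the fields. The particles are driven toward the light cone, where radiation decays most slowly. Moreover, the fields are only known to lie in $L^2$, and they gain no regularity. We avoid pointwise field estimates altogether, and obtain the dispersion of the particles and the decay of the force together from one Lyapunov functional.

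Let $k(v)$ denote the particle energy, namely $v_0$ for \eqref{RVMFP} and $|v|^2/2$ for \eqref{VMFP}. Our only assumptions on the data are
\begin{equation}\label{data}
\begin{gathered}
0\le f^0\in L^\infty(\R^6),\qquad (1+k)f^0\in L^1(\R^6),\qquad f^0=0\ \text{ for }|x|>R_0,\\
E^0,B^0\in L^2(\R^3),\qquad \nabla\cdot E^0=\int f^0dv,\qquad \nabla\cdot B^0=0 .
\end{gathered}
\end{equation}
We put $M=\iint f^0\,dv\,dx$. We work with \emph{suitable} weak solutions, which are weak solutions satisfying the balance of energy and momentum as an inequality (Definition \ref{suitable}). Classical solutions with finite energy, and with $f,E,B$ bounded on finite time intervals, are suitable. Finally, $S(t)$ denotes the semigroup of the linear Fokker-Planck equation obtained by setting $E=B=0$.

\begin{theorem}\label{T1}
Assume \eqref{data}. Then \eqref{RVMFP} has a global suitable weak solution, and every such solution has the following properties.
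\begin{enumerate}
\item[(a)] The distribution is asymptotically free:
\begin{equation}\label{free}
\lim_{T\to\infty}\ \sup_{t\ge T}\ \norm{f(t)-S(t-T)f(T)}_1=0 .
\end{equation}
\item[(b)] There is a nonnegative $N\in L^1(\R\times\Sp^2)$ with $\iint N\,du\,d\omega=M$ such that, for every bounded continuous function $\varphi$,
$$ (t-u)_+^2\int\varphi\Big(\frac{v_0}{t}\Big)f\big(t,(t-u)\omega,v\big)\,dv\ \longrightarrow\ N(u,\omega)\int_0^\infty\varphi(r)\,\frac{r^2}{2}\exp(-r)\,dr $$
in $L^1(\R\times\Sp^2)$ as $t\to\infty$.
\item[(c)] To leading order, the heat remains in the particles:
$$\lim_{t\to\infty}\frac1t\iint v_0f(t)\,dv\,dx=3M,\qquad \lim_{t\to\infty}\frac1t\big(\norm{E(t)}_2^2+\norm{B(t)}_2^2\big)=0.$$
\item[(d)] The function $N$ determines the asymptotic behavior of $f$ completely. If $f_1,f_2$ are suitable weak solutions, with possibly different data satisfying \eqref{data}, then
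$$\lim_{t\to\infty}\norm{f_1(t)-f_2(t)}_1=\norm{N_1-N_2}_1 .$$
\end{enumerate}
\end{theorem}

Thus the charge gathers in a shell of bounded thickness around the light cone, and $N$ is its density at null infinity as a function of retarded time and direction. At every point of the shell, the energies follow the ultrarelativistic J\"uttner law with temperature $t$. In contrast with the collisionless theory, no logarithmic correction appears. With friction the outcome is quite different.

\begin{theorem}\label{T2}
Assume \eqref{data}. Then \eqref{VMFP} has a global suitable weak solution, and every such solution satisfies \eqref{free} and
$$\lim_{t\to\infty}\norm{f(t)-\frac{M}{(4\pi t)^{3/2}(2\pi)^{3/2}}\exp\Big(-\frac{|x|^2}{4t}-\frac{|v|^2}{2}\Big)}_1=0 .$$
\end{theorem}

We emphasize that it is the particle distribution which is shown to scatter. We do not prove that the fields approach a free wave, and we obtain no rate of convergence. Uniqueness and regularity are neither claimed nor needed. The relativistic system with friction is not covered.

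Some ingredients of the proof are familiar. Time-dependent Lyapunov functionals were used to study dispersion in kinetic equations by Dolbeault and Rein \cite{DR}, multipliers for the stress tensor go back to Morawetz \cite{Mor}, and our notion of solution is modeled on \cite{CKN}. The comparison with the free flow is a variant of the analytic form of Girsanov's estimate \cite{BRS}. The asymptotics of the free process are due to Dudley \cite{Dud73} and Bailleul \cite{Bai}, and part (d) uses the main theorem of \cite{Bai}. The new elements are the entropy inequality of Lemma \ref{Lent} and the explicit supersolution of Lemma \ref{Lrel}. For this supersolution, the cost of the Lorentz force is bounded by the dissipation of the associated field multiplier.

Section 2 states the \emph{a priori} estimates, Section 3 contains their proofs, and Section 4 deduces the theorems. Constants $C$ may depend on the solution, and $C_T$ may depend on a final time $T$ as well. The norm $\norm{\cdot}_p$ is taken over all variables other than time.

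\section{\emph{A priori} estimates}

We treat the two systems together, referring to them as cases (R) and (C):
$$
\begin{array}{lllll}
\text{(R)}\quad & k=v_0, & a=\hat v, & D=v_0^{-1}(\II+v\otimes v),\quad & \lambda=0,\\
\text{(C)} & k=|v|^2/2,\quad & a=v,\quad & D=\II, & \lambda=1 .
\end{array}
$$
In both cases $a=\nabla_vk$, $Da=v$, $K=E+a\times B$, and $\nabla_v\cdot K=0$. The kinetic equation reads $\mcL f+\nabla_v\cdot(Kf)=0$, where
$$\mcL g=\partial_tg+a\cdot\nabla_xg-\nabla_v\cdot(D\nabla_vg+\lambda vg).$$
The corresponding backward operator is
$$\mcL^\dagger g=\partial_tg+a\cdot\nabla_xg+\nabla_v\cdot(D\nabla_vg)-\lambda v\cdot\nabla_vg .$$
It generates a diffusion $(X_t,V_t)$ with Lipschitz coefficients, and $S(t)$ is the evolution of its density. In particular, $S(t)$ is a positive, mass preserving contraction of $L^1$, and it preserves boundedness and finiteness of the energy. For $\xi\in\R^3$ we write $|\xi|_D^2=\xi\cdot D\xi$ and $|\xi|_*^2=\xi\cdot D^{-1}\xi$.

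The energy, momentum, and stress of the field are
$$e=\tfrac12(|E|^2+|B|^2),\qquad m=E\times B,\qquad \Sigma=e\,\II-E\otimes E-B\otimes B .$$
Note that $|m|\le e$ and $\operatorname{tr}\Sigma=e$. Smooth solutions of Maxwell's equations satisfy
\begin{equation}\label{poynting}
\partial_te+\nabla\cdot m=-j\cdot E,\qquad \partial_tm+\nabla\cdot\Sigma=-(\rho E+j\times B).
\end{equation}
Given a scalar $z(t,x)$ and a vector $b(t,x)$, we put
$$\zeta=zk-b\cdot v,\qquad \Pi=e\,\partial_tz+m\cdot(\nabla z-\partial_tb)-\Sigma:\nabla b .$$
We call $(z,b)$ a \emph{multiplier} if it is smooth, it is bounded with bounded first derivatives on each strip $[0,T]\times\R^3$, $|b|\le z$, and $\Pi\le0$ for all values of $E$ and $B$. In case (C) we also require $z$ to be constant.

\begin{definition}\label{suitable}
A \emph{suitable weak solution} is a distributional solution on $[0,\infty)$, weakly continuous in time and attaining the data, with the following properties. For every $T$,
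$$0\le f\in L^\infty((0,T)\times\R^6),\quad (1+k)f\in L^\infty((0,T);L^1),\quad E,B\in L^\infty((0,T);L^2),$$
and for every multiplier and every $t>0$,
\begin{equation}\label{EM}
\Big[\iint\zeta f\,dv\,dx+\int(ze-b\cdot m)\,dx\Big]_0^t\le\int_0^t\!\!\iint f\,\mcL^\dagger\zeta+\int_0^t\!\!\int\Pi .
\end{equation}
\end{definition}

For classical solutions \eqref{EM} is an equality. Indeed, the contribution of the force,
$$\int fK\cdot\nabla_v\zeta\,dv=z\,j\cdot E-b\cdot(\rho E+j\times B),$$
cancels the sources in \eqref{poynting}. The multiplier $(1,0)$ gives the energy inequality
\begin{equation}\label{energy}
\iint kf(t)\,dv\,dx+\int e(t)\,dx+\lambda\int_0^t\!\!\iint|v|^2f\le C+3Mt ,
\end{equation}
once conservation of mass is known.

The first three lemmas provide solutions and justify computing with them. Below, $\chi_R=\chi(\cdot/R)$, where $0\le\chi\le1$ is a smooth radial function on $\R^3$ which equals one on the unit ball and vanishes outside the ball of radius two.

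\begin{lemma}[Chain rule]\label{Lchain}
Let $g\ge0$ be locally bounded and weakly continuous in time, with $\mcL g=\nabla_v\cdot J$ and $J\in L^2_{loc}([0,\infty)\times\R^6)$. Then $g\in C([0,\infty);L^2_{loc})$ and $\nabla_vg\in L^2_{loc}$. If $g_1,g_2$ are two such functions and $\Gamma$ is smooth, then $\mcL[\Gamma(t,x,v,g_1,g_2)]$ is given by the classical rules of differentiation, where a product $q\,\nabla_v\cdot J$ means $\nabla_v\cdot(qJ)-J\cdot\nabla_vq$.
\end{lemma}

We will use this for functions $\Gamma(g_1,g_2)$ which are homogeneous of degree one, and for these the rule is
\begin{equation}\label{chain}
\mcL\Gamma=\sum_i\Gamma_i\,\mcL g_i-\sum_{i,l}\Gamma_{il}\,\nabla_vg_i\cdot D\nabla_vg_l .
\end{equation}

\begin{lemma}[Mass and support]\label{Lmass}
For a suitable weak solution and any $T>0$,
\begin{equation}\label{cutoff}
\lim_{R\to\infty}\int_0^T\!\!\iint\sqrt f\,|K\cdot\nabla_v\chi_R(v)|\,dv\,dx\,dt=0 .
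\end{equation}
Moreover, $\norm{f(t)}_1=M$ and $\iint|x|f(t)\le C_T$ on $[0,T]$. In case (R), $f=0$ for $|x|>R_0+t$.
\end{lemma}

\begin{lemma}[Existence]\label{Lexist}
In either case, data satisfying \eqref{data} launch a suitable weak solution.
\end{lemma}

We come to the main estimate. Let $\mcO=\{(t,x):|x|<R_0+t+1\}$ in case (R), and $\mcO=[0,\infty)\times\R^3$ in case (C). A \emph{barrier} is a local equilibrium
$$G=\exp(\mu-\zeta)\quad\text{on }\mcO\times\R^3,$$
built from a multiplier and a smooth function $\mu(t,x)$, such that
\begin{equation}\label{barrier}
\mcL G+\nabla_v\cdot(GY)=cG,\qquad c\ge0,
\end{equation}
for some smooth $c$ and $Y$. We require that $G\le C_T$, $|\mu|\le C_T(1+|x|)$, and $|Y|\le C_T(1+|v|)$ for $t\le T$. Put
$$h=\frac fG,\qquad \psi(h)=h-\log(1+h),\qquad I=\frac{G\,|\nabla_vh|_D^2}{1+h},$$
and
$$\mcH(t)=\iint\Big[(f+G)\log\Big(1+\frac fG\Big)-f\Big]dv\,dx+\int(ze-b\cdot m)\,dx .$$
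Expressions containing $G$ are extended by zero outside $\mcO$. Both integrands in $\mcH$ are nonnegative.

The first term of $\mcH$ is the entropy of $f+G$, rather than of $f$, relative to $G$. This matters because the mass of our barriers tends to infinity, so the usual relative entropy has no uniform lower bound. The price of the modification is a force term, but this term is weighted by the explicit function $G$ and not by the unknown $f$.

\begin{lemma}[Entropy inequality]\label{Lent}
For every suitable weak solution and every barrier, $\mcH$ is locally bounded and
\begin{equation}\label{ent}
\mcH(t)+\int_0^t\!\!\iint\Big(\frac12I+cG\psi(h)\Big)+\int_0^t\!\!\int|\Pi|\le\mcH(0)+\int_0^t\!\!\iint\big(G|K|_*^2+f|Y|_*^2\big).
\end{equation}
\end{lemma}

In the relativistic case there is a Lorentz-invariant barrier for which the last integral is absorbed by the left side.

\begin{lemma}[Relativistic barrier]\label{Lrel}
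In case (R), let $\tau=t+R_0+3$ and $s^2=\tau^2-|x|^2$. Then
\begin{equation}\label{G}
G=\frac1{10\,s^6}\exp\Big(-\frac{2(\tau v_0-x\cdot v)}{s^2}\Big)
\end{equation}
is a barrier with $Y=0$, and
\begin{equation}\label{absorb}
\int G|K|_*^2\,dv\le\frac14|\Pi|\qquad\text{on }\mcO .
\end{equation}
\end{lemma}

\begin{lemma}[Classical barrier]\label{Lcl}
In case (C) there is a barrier with $z=1$, $|b|\le\frac12$, and
$$\int G|K|^2dv\le C(1+t)^{-5/4}e,\qquad |Y|\le C\,\frac{1+|v|}{1+t}.$$
\end{lemma}

From now on $G$ denotes one of these two barriers. Combining the last three lemmas gives estimates which are uniform in time.

\begin{lemma}[Dispersion and decay of the force]\label{Lunif}
Every suitable weak solution satisfies
\begin{equation}\label{disp}
\sup_{t\ge0}\iint f\log\Big(1+\frac fG\Big)dv\,dx<\infty
\end{equation}
and
\begin{equation}\label{action}
\int_0^\infty\!\!\iint\Big(I+cG\psi(h)+G|K|_*^2+f|Y|_*^2\Big)dv\,dx\,dt<\infty .
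\end{equation}
\end{lemma}

By \eqref{disp}, all but a small part of the mass lies below a fixed multiple of $G$. By \eqref{action}, the total effect of the force on that part is finite. This leads to the next result.

\begin{lemma}[Asymptotic freedom]\label{Lfree}
In either case, every suitable weak solution satisfies \eqref{free}.
\end{lemma}

It remains to describe the free relativistic flow. For $g\in L^1(\R^6)$ and bounded continuous $\varphi$, let
$$\mcN^\varphi_tg(u,\omega)=(t-u)_+^2\int\varphi\Big(\frac{v_0}t\Big)g\big((t-u)\omega,v\big)dv,\qquad\langle\varphi\rangle=\int_0^\infty\varphi(r)\frac{r^2}2\exp(-r)\,dr .$$
Using polar coordinates, we see that $\norm{\mcN^\varphi_tg}_1\le\norm\varphi_\infty\norm g_1$.

\begin{lemma}[The free flow]\label{Llin}
In case (R), for each $T\ge0$ there is a positive, mass preserving linear map $W_T:L^1(\R^6)\to L^1(\R\times\Sp^2)$ such that, as $t\to\infty$,
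\begin{equation}\label{lin1}
\mcN_t^\varphi S(t-T)g\to\langle\varphi\rangle W_Tg\quad\text{in }L^1
\end{equation}
and
\begin{equation}\label{lin2}
\norm{S(t-T)g}_1\to\norm{W_Tg}_1 .
\end{equation}
\end{lemma}

\section{Proofs of Lemmas and Estimates}

\begin{proof}[Proof of Lemma \ref{Lchain}]
Let $g^\epsilon$ and $J^\epsilon$ be mollifications in $x$ alone. The coefficients of $\mcL$ do not depend on $x$, so $\mcL g^\epsilon=\nabla_v\cdot J^\epsilon$, and $a\cdot\nabla_xg^\epsilon$ is locally bounded. Let $\phi\in C_c^\infty(\R^6)$. Then $\phi g^\epsilon$ solves a uniformly parabolic equation in $(t,v)$ with smooth coefficients, with $x$ as a parameter, with $L^2$ data, and with a source in $L^2_{t,x}H^{-1}_v$. Square integrable solutions of this equation are unique by duality. Hence $\phi g^\epsilon$ is the variational solution. It belongs to $C_tL^2\cap L^2_{t,x}H^1_v$, its time derivative belongs to $L^2_{t,x}H_v^{-1}$, and the chain rule applies to it.

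We next apply the energy identity to $d=g^\epsilon-g^{\epsilon'}$. After integrating the transport term by parts in $x$, we obtain
$$\sup_{t\le T}\norm{\phi d(t)}_2^2+\int_0^T\norm{\phi\nabla_vd}_2^2\le C\norm{\phi d(0)}_2^2+C\int_0^T\!\!\iint_{\operatorname{supp}\phi}\big(d^2+|J^\epsilon-J^{\epsilon'}|^2\big).$$
Thus $g^\epsilon\to g$ in $C_tL^2_{loc}$ and $\nabla_vg^\epsilon\to\nabla_vg$ in $L^2_{loc}$. The functions $g^\epsilon$ are nonnegative and locally uniformly bounded, so every term of the chain rule passes to the limit.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lmass}]
Since $\nabla_v\chi_R$ is parallel to $a$, we have $K\cdot\nabla_v\chi_R=E\cdot\nabla_v\chi_R$. Also $\norm{\nabla_v\chi_R}_2^2=CR$. By the Cauchy-Schwarz inequality, the integral in \eqref{cutoff} is at most
$$C_T\Big(R\int_0^T\!\!\iint_{|v|\ge R}f\Big)^{1/2},$$
which tends to zero because $|v|f$ is integrable. Testing the kinetic equation with $\chi_R(v)$ and letting $R\to\infty$ now gives $\partial_t\rho+\nabla\cdot j=0$. As $j\in L^\infty((0,T);L^1)$, conservation of mass and the bound on the first spatial moment follow. In case (R) we have $|j|\le\rho$. Hence $\int\theta(|x|-t)\rho\,dx$ is nonincreasing for every smooth, bounded, nondecreasing $\theta$ with bounded derivative, which gives the claim about the support.
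\end{proof}

\begin{proof}[Proof of Lemma \ref{Lexist}]
We use the usual regularization of Vlasov-Maxwell systems (compare \cite{DPL,Rein}); the new point is to verify \eqref{EM}. Recall that bounds on $\norm f_\infty$ and $\norm{(1+k)f}_1$ control $\rho$ and $j$ in $L^1\cap L^{5/4}$, by interpolation.

Let $\delta_n(x)=n^3\delta_1(nx)$ be an even, nonnegative mollifier supported in $|x|\le1/n$. Take the data
$$f_n^0=f^0\mathbf 1_{|v|\le n},\qquad E_n^0=\delta_n*\big(E^0-\nabla\Delta^{-1}(\rho^0-\rho^0_n)\big),\qquad B_n^0=\delta_n*B^0 .$$
These fields converge in $L^2$, since $\rho_n^0\to\rho^0$ in $L^{6/5}$. Replace $(E,B)$ by $\delta_n*(E,B)$ in the kinetic equation, and replace $(\rho,j)$ by $\delta_n*(\rho,j)$ in Maxwell's equations.

For given fields in $C([0,T];L^2)$, the mollified fields are bounded with all of their $x$-derivatives. The kinetic equation is then solved by the law of a stochastic differential equation. Comparing solutions driven by the same Brownian motion shows that $\delta_n*j\in C([0,T];L^2)$ is a locally Lipschitz function of the fields. (In case (C) the Lipschitz constant of the force grows linearly in $|v|$, which is harmless because $\sup_{t\le T}|V_t|$ has Gaussian tails.) The contraction principle therefore gives a local solution $(f_n,E_n,B_n)$. Since $\delta_n$ is even, this solution satisfies the energy identity, and hence it is global. The quantities $\norm{f_n}_\infty$, $\norm{(1+|x|+k)f_n}_1$, and $\norm{(E_n,B_n)}_2$ are bounded on $[0,T]$ uniformly in $n$.

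The local energy estimate used in Lemma \ref{Lchain} bounds $\nabla_vf_n$ in $L^2_{loc}$. Thus $(\partial_t+a\cdot\nabla_x)f_n$ is the $v$-divergence of a sequence bounded in $L^2_{loc}$. By the averaging lemma \cite{DPL,Rein}, the averages $\int f_n\phi(v)\,dv$ are then precompact in $L^2_{loc}$ for each $\phi\in C_c^\infty$. Along a subsequence, $(f_n,E_n,B_n)$ converges weakly at every time, and the averaging lemma lets us pass to the limit in the force term. The moment bounds show that $(1+|a|)f_n$ converges weakly in $L^1$. The limit is therefore a weak solution.

Now fix a multiplier. By It\^o's formula and \eqref{poynting}, the approximate solution satisfies \eqref{EM} as an equality, up to the time integral of a sum of terms of the form
$$\iint\delta_n(x-y)\big(Z(t,x)-Z(t,y)\big)\,\mathcal J_n(t,x)\,F_n(t,y)\,dx\,dy .$$
Here $Z$, $\mathcal J_n$, and $F_n$ are components of $(z,b)$, $(\rho_n,j_n)$, and $(E_n,B_n)$. By Young's inequality, each such term is bounded by
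$$C_T\,n^{-1}\norm{\delta_n}_{10/7}\norm{\mathcal J_n}_{5/4}\norm{F_n}_2\le C_T\,n^{-1/10}.$$
The initial values converge. The quadratic forms $ze-b\cdot m$ and $-\Pi$ are nonnegative, and $\zeta$ is bounded below, so the corresponding integrals are weakly lower semicontinuous. To pass to the limit in the remaining term, it suffices to prove that
\begin{equation}\label{upper}
\mcL^\dagger\zeta\le C_T(1+|a|).
\end{equation}

Let $q(\xi)=\partial_tz+\xi\cdot(\nabla z-\partial_tb)-\xi\otimes\xi:\nabla b$. If $|\xi|=1$, choose orthonormal $E,B$ with $E\times B=\xi$. Then $e=1$, $m=\xi$, and $\Sigma=\xi\otimes\xi$, so that $q(\xi)=\Pi\le0$. In case (R) it follows that $q(\hat v)\le C_T(1-|\hat v|)\le C_Tv_0^{-2}$, and
$$\mcL^\dagger\zeta=v_0q(\hat v)+3(z-b\cdot\hat v)\le C_T .$$
In case (C), the inequality $q(\xi)+q(-\xi)\le0$ gives $v\otimes v:\nabla b\ge0$, and
$$\mcL^\dagger\zeta=-v\otimes v:\nabla b+z(3-|v|^2)+(b-\partial_tb)\cdot v\le C_T(1+|v|).$$
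This proves \eqref{upper}, and with it \eqref{EM}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lent}]
Let $\mcM=\mcL+K\cdot\nabla_v$, so that $\mcM f=0$, and let
$$\Psi=(f+G)\log(1+h)-f .$$
This is a homogeneous function of $(f,G)$ of degree one, with $\Psi_f=\log(1+h)$ and $\Psi_G=-\psi(h)$. By Lemma \ref{Lmass} it vanishes near the lateral boundary of $\mcO$. From \eqref{chain} and \eqref{barrier},
$$\mcM\Psi=-I-\psi(h)\big(cG-\nabla_v\cdot(GY)+K\cdot\nabla_vG\big).$$
Since $\nabla_vG=-G\nabla_v\zeta$ and $\nabla_v\cdot K=0$, the last two terms can be written as
\begin{align*}
\psi(h)\nabla_v\cdot(GY)&=\nabla_v\cdot\big(\psi(h)GY\big)-\frac{fY\cdot\nabla_vh}{1+h},\\
-\psi(h)K\cdot\nabla_vG&=fK\cdot\nabla_v\zeta+\nabla_v\cdot\big(KG\log(1+h)\big)-\frac{GK\cdot\nabla_vh}{1+h}.
\end{align*}
By Cauchy's inequality and $f^2/(f+G)\le f$,
$$\frac{|(GK+fY)\cdot\nabla_vh|}{1+h}\le\frac12I+G|K|_*^2+f|Y|_*^2 .$$
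The term $fK\cdot\nabla_v\zeta$ need not be integrable over phase space. However, it also appears in the identity
$$\mcM(\zeta f)=f\mcL^\dagger\zeta+fK\cdot\nabla_v\zeta-2\nabla_v\cdot(fD\nabla_v\zeta).$$
Subtracting, we find that $\Theta=\Psi-\zeta f$ satisfies
\begin{equation}\label{Theta}
\mcL\Theta+\frac12I+cG\psi(h)\le G|K|_*^2+f|Y|_*^2-f\mcL^\dagger\zeta+\nabla_v\cdot\mathcal W ,
\end{equation}
where
$$\mathcal W=K\big(G\log(1+h)-\Theta\big)+\psi(h)GY+2fD\nabla_v\zeta .$$

We now integrate \eqref{Theta} over $[0,t]\times\R^6$, with $t\le T$. Observe that
$$\Theta=\int_0^f\log(y+G)\,dy-\mu f .$$
As $f$ and $G$ are bounded, this gives $|\Theta|\le C_Tf(1+|x|+|\log f|)$. Separating the set where $f\le\exp(-|x|-|v|)$, we deduce
$$|\Theta|\le C_Tf(1+|x|+|v|)+C_T\exp\big(-(|x|+|v|)/2\big).$$
Hence $\Theta$ and $|a|\Theta/(1+|x|)$ are bounded in $L^1(\R^6)$ on $[0,T]$. In particular, $\mcH$ is locally bounded.

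Test \eqref{Theta} with $\chi_L(x)\chi_R(v)$, and first let $R\to\infty$. For $|x|\le2L$ we have $|G\log(1+h)-\Theta|\le C_{T,L}\sqrt f$, so the part of $\mathcal W\cdot\nabla_v\chi_R$ containing $K$ disappears by \eqref{cutoff}. We also have $0\le G\psi(h)\le f$, and the functions
$$Y\cdot\nabla_v\chi_R,\qquad\nabla_v\zeta\cdot D\nabla_v\chi_R,\qquad\nabla_v\cdot(D\nabla_v\chi_R),\qquad v\cdot\nabla_v\chi_R$$
are bounded uniformly in $R\ge1$. Thus all other terms containing a derivative of $\chi_R$ are dominated by $C_T(f+|\Theta|)\mathbf 1_{|v|\ge R}$, and they disappear as well. Next let $L\to\infty$. The term $\Theta\,a\cdot\nabla_x\chi_L$ tends to zero in $L^1$ because $|a|\Theta/(1+|x|)$ is integrable. Using Fatou's lemma on the left, we arrive at
$$\Big[\iint\Theta\Big]_0^t+\int_0^t\!\!\iint\Big(\frac12I+cG\psi(h)\Big)\le\int_0^t\!\!\iint\big(G|K|_*^2+f|Y|_*^2-f\mcL^\dagger\zeta\big).$$
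Adding \eqref{EM} gives \eqref{ent}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lrel}]
We first verify \eqref{barrier}. Let $w=\tau v_0-x\cdot v$ and
$$\mathcal T=v_0\partial_t+v\cdot\nabla_x,\qquad\Delta_H=v_0\nabla_v\cdot(D\nabla_v),$$
so that $v_0\mcL=\mathcal T-\Delta_H$. The operator $\Delta_H$ is the Laplacian of the mass hyperboloid. Direct computation gives $\Delta_Hv_0=3v_0$, $\Delta_Hv=3v$, and
$$\mathcal Tw=1,\qquad\mathcal Ts^2=2w,\qquad\Delta_Hw=3w,\qquad v_0|\nabla_vw|_D^2=w^2-s^2 .$$
Since $\log G=-\log10-3\log s^2-2w/s^2$, we find
$$\frac{\mathcal TG}G=-\frac{6w}{s^2}-\frac2{s^2}+\frac{4w^2}{s^4},\qquad\frac{\Delta_HG}G=-\frac{6w}{s^2}+\frac{4(w^2-s^2)}{s^4}.$$
Therefore $\mcL G=2G/(v_0s^2)\ge0$. On $\mcO=\{\tau-|x|>2\}$ we have $2\le s\le\tau$, so $G$ and $\mu=-\log(10s^6)$ obey the required bounds.

Next we construct the multiplier. On $\mcO$ it must equal $\beta=2(\tau,x)/s^2$. Using $\operatorname{tr}\Sigma=e$, we compute the associated quadratic form:
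\begin{equation}\label{Pibeta}
\Pi_\beta=-\frac{4Q}{s^4},\qquad Q=\tau^2e-2\tau\,x\cdot m+x\cdot\Sigma x .
\end{equation}
The quantity $Q$ is the Maxwell stress-energy tensor evaluated twice on the vector $(\tau,x)$, and so it is a Lorentz scalar. In the frame where this vector is $(s,0)$, we have $Q=s^2e$. Hence $Q\ge0$.

To extend $\beta$, let $\theta$ be smooth and nondecreasing, with $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on $[2,\infty)$. Writing $x=r\omega$ with $|\omega|=1$, we set
$$(z,b)=\theta(\tau-r)\,\beta+\big(1-\theta(\tau-r)\big)(2,0).$$
This pair is smooth, is constant for $r\ge\tau-1$, and satisfies $|b|\le z$. Moreover,
$$\beta-(2,0)=-\Big(1-\frac1{\tau-r}\Big)(1,\omega)-\Big(1-\frac1{\tau+r}\Big)(1,-\omega).$$
Let $\nu=(E\cdot\omega)^2+(B\cdot\omega)^2$, so that $\omega\cdot\Sigma\omega=e-\nu$. It follows that
$$\Pi=\theta\,\Pi_\beta-\theta'\Big[\Big(1-\frac1{\tau-r}\Big)(2e-\nu-2m\cdot\omega)+\Big(1-\frac1{\tau+r}\Big)\nu\Big].$$
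If $E_\perp,B_\perp$ denote the components orthogonal to $\omega$, then
$$2e-\nu-2m\cdot\omega=|E_\perp|^2+|B_\perp|^2-2\omega\cdot(E_\perp\times B_\perp)\ge0 .$$
Since $\tau\pm r\ge1$ on the support of $\theta'$, we conclude that $\Pi\le0$. Thus $(z,b)$ is a multiplier and $G$ is a barrier.

Finally, we prove \eqref{absorb}. We have $D^{-1}=v_0(\II-\hat v\otimes\hat v)$, and so
$$v_0|K|_*^2=|v_0E+v\times B|^2-(v\cdot E)^2 .$$
This is the Minkowski square of the four-force. It is Lorentz invariant, as are $s$, $w$, $Q$, and the measure $dv/v_0$. We may therefore assume that $(\tau,x)=(s,0)$. Then $G$ is even in $v$, and the cross term $E\cdot(\hat v\times B)$ integrates to zero. Using $|K|_*^2\le v_0|K|^2$ and $|v|^2d|v|\le v_0^2\,dv_0$, we obtain
$$\int G|K|_*^2dv\le\frac{2e}{10s^6}\,4\pi\int_0^\infty v_0^3\exp\Big(-\frac{2v_0}s\Big)dv_0=\frac{3\pi}{10}\,\frac e{s^2}\le\frac Q{s^4}.$$
By \eqref{Pibeta}, the right side equals $|\Pi|/4$ on $\mcO$.
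\end{proof}

\begin{proof}[Proof of Lemma \ref{Lcl}]
Choose a smooth function $\Phi$ on $[0,\infty)$ with $\Phi(0)=\Phi'(0)=0$, such that $\Phi''$ is nonincreasing, equals $\frac12$ precisely on $[0,\frac12]$, and vanishes on $[1,\infty)$. Then $0\le\Phi'\le\frac12$ and $0\le\Phi''(y)\le\Phi'(y)/y\le\frac12$. For a constant $\tau_0\ge1$ to be chosen, let $\tau=t+\tau_0$, $y=|x|/\tau$, $\omega=x/|x|$, and
$$z=1,\qquad b=\Phi'(y)\omega,\qquad\mu=-\tau\Phi(y)-\tfrac54\log\tau .$$
Then $\nabla\mu=-b$, and
$$A:=\nabla b=\frac1\tau\Big(\Phi''\omega\otimes\omega+\frac{\Phi'}y(\II-\omega\otimes\omega)\Big),\qquad\partial_tb=-\frac{y\Phi''}\tau\,\omega .$$
With $\nu$ as in the previous proof,
$$\Pi=-\frac1\tau\Big[\Phi''\,(e-y\,m\cdot\omega)+\Big(\frac{\Phi'}y-\Phi''\Big)\nu\Big]\le0,$$
because $y\le1$ on the support of $\Phi''$. Hence $(1,b)$ is a multiplier.

Let $Y=A(v+b)+\partial_tb$. Since $\nabla_vG=(b-v)G$, we have
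\begin{align*}
\mcL G/G&=\partial_t\mu+v\cdot\partial_tb+v\cdot Av-|b|^2,\\
\nabla_v\cdot(GY)/G&=\operatorname{tr}A+b\cdot Ab-v\cdot Av+(b-v)\cdot\partial_tb .
\end{align*}
Adding these, we obtain the identity in \eqref{barrier} with $c=c_0(y)+c_1(y)/\tau$, where
$$c_0=y\Phi'-\Phi-(\Phi')^2,\qquad c_1=\Phi''+\frac{2\Phi'}y+\Phi'\Phi''(\Phi'-y)-\frac54 .$$
Now $c_0(0)=0$ and $c_0'=(y-2\Phi')\Phi''\ge0$, with strict inequality immediately to the right of $\frac12$. The function $c_1$ is bounded and equals $\frac14-\frac18y^2$ on $[0,\frac12]$. Thus $c_1>0$ on $[0,y_1]$ for some $y_1>\frac12$, while $c_0\ge c_0(y_1)>0$ on $[y_1,\infty)$. Taking $\tau_0$ large gives $c\ge0$.

The remaining assertions follow from $G\le C\tau^{-5/4}\exp(-|v|^2/4)$ and $|A|+|\partial_tb|\le C/\tau$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lunif}]
In case (R), $\Pi$ is integrable on finite time intervals, so \eqref{ent} and \eqref{absorb} give
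$$\mcH(t)+\int_0^t\!\!\iint\Big(\frac12I+cG\psi(h)+3G|K|_*^2\Big)\le\mcH(0).$$
In case (C), \eqref{energy} shows that $\int_0^t\iint(1+|v|^2)f\le C(1+t)$. Integrating by parts in time, we find $\int_0^\infty\iint f|Y|^2<\infty$. Since $e\le2(e-b\cdot m)$, we also have $\iint G|K|^2\le C(1+t)^{-5/4}\mcH(t)$. Gronwall's inequality now shows that $\mcH$ is bounded, and hence that the right side of \eqref{ent} is bounded.

This proves \eqref{action} in both cases. Finally, $\iint f\log(1+h)\le\mcH+M$, which gives \eqref{disp}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lfree}]
Fix $\Lambda\ge2$ and truncate $f$ at the level $\Lambda G$ by setting
$$p=\frac{\Lambda Gf}{\Lambda G+f}=G\gamma(h),\qquad\gamma(h)=\frac{\Lambda h}{\Lambda+h}.$$
Then $0\le p\le\min\{f,\Lambda G\}$ and $f-p=fh/(\Lambda+h)$. Splitting the integral at $h=\sqrt\Lambda$ and using \eqref{disp}, we find
\begin{equation}\label{trunc}
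\sup_{t\ge0}\norm{f(t)-p(t)}_1\le\frac M{\sqrt\Lambda}+\frac C{\log\Lambda},
\end{equation}
with $C$ independent of $\Lambda$.

We next derive an equation for $p$. Let $\kappa=\gamma-h\gamma'=\Lambda h^2/(\Lambda+h)^2$, so that $\kappa'=-h\gamma''$. By \eqref{chain} and \eqref{barrier},
$$\mcL p=-\gamma'K\cdot\nabla_vf+\kappa\big(cG-\nabla_v\cdot(GY)\big)-G\gamma''|\nabla_vh|_D^2=-\nabla_v\cdot J+\mcR,$$
where
$$J=f\gamma'K+\kappa GY,\qquad\mcR=f\gamma''(K-Y)\cdot\nabla_vh+cG\kappa-G\gamma''|\nabla_vh|_D^2 .$$
Since $f\gamma'+\kappa G=p$, the vector $J/p$ is a convex combination of $K$ and $Y$. Hence, with the quotient taken to be zero where $p=0$,
$$\frac{|J|_*^2}p\le p\big(|K|_*^2+|Y|_*^2\big)\le\Lambda G|K|_*^2+f|Y|_*^2 .$$
From $\gamma''=-2\Lambda^2/(\Lambda+h)^3$ we obtain the elementary bounds
$$|\gamma''|\le\frac2{1+h},\qquad h^2|\gamma''|\le\gamma,\qquad\kappa\le\frac{h^2}{1+h}\le2\psi(h).$$
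With Cauchy's inequality, these yield
$$|\mcR|\le4I+2cG\psi(h)+p\big(|K|_*^2+|Y|_*^2\big).$$
Therefore, by \eqref{action},
\begin{equation}\label{tail}
\epsilon_\Lambda(T):=\int_T^\infty\!\!\iint\Big(\frac{2|J|_*^2}p+3|\mcR|\Big)\longrightarrow0\qquad\text{as }T\to\infty .
\end{equation}

We now compare $p$ with the free solution $g(t)=S(t-T)p(T)$. For $\delta>0$, let $\bar p=p+\delta\exp(3\lambda t)$ and $\bar g=g+\delta\exp(3\lambda t)$. The added function is annihilated by $\mcL$. Consider
$$\Gamma=\frac{(\bar p-\bar g)^2}{\bar p+\bar g},\qquad 0\le\Gamma\le p+g .$$
Its derivative with respect to $\bar p$ is $\Gamma_1=1-4\bar g^2/(\bar p+\bar g)^2$, and $|\Gamma_1|\le3$. This bound is the reason for using $\Gamma$ in place of a relative entropy, since $\mcR$ is merely integrable. With $P=\bar g\nabla_vp-\bar p\nabla_vg$, formula \eqref{chain} gives
\begin{align*}
\mcL\Gamma&=-\nabla_v\cdot(\Gamma_1J)+\Gamma_1\mcR+\frac{8\,(\bar g\,J\cdot P-|P|_D^2)}{(\bar p+\bar g)^3}\\
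&\le-\nabla_v\cdot(\Gamma_1J)+3|\mcR|+\frac{2|J|_*^2}p .
\end{align*}
Test this with $\chi_L(x)\chi_R(v)$ on $[T,t]$. The cutoff errors tend to zero, because $(1+|a|)(p+g)$ is integrable and
$$|J\cdot\nabla_v\chi_R|\le|J|_*|\nabla_v\chi_R|_D\le C\Big(\frac{|J|_*^2}p+p\Big)\mathbf 1_{|v|\ge R}.$$
Since $\Gamma(T)=0$, we obtain $\iint\Gamma(t)\le\epsilon_\Lambda(T)$. Letting $\delta\to0$ and applying the Cauchy-Schwarz inequality, we find
$$\norm{p(t)-g(t)}_1^2\le2M\epsilon_\Lambda(T)\qquad\text{for all }t\ge T .$$
As $S$ is a contraction, this and \eqref{trunc} imply
$$\sup_{t\ge T}\norm{f(t)-S(t-T)f(T)}_1\le\frac{2M}{\sqrt\Lambda}+\frac{2C}{\log\Lambda}+\sqrt{2M\epsilon_\Lambda(T)} .$$
We let $T\to\infty$ using \eqref{tail}, and then let $\Lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Llin}]
Let $(X_t,V_t)$ be the free process started from a fixed point at time $T$, and put $V^0_t=\sqrt{1+|V_t|^2}$.

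\emph{Step 1: Trajectories.} The limits in this step are known \cite{Dud73,Bai}, and we recall the short argument. In the proper time $\sigma$, defined by $dt=V^0d\sigma$, the momentum is a diffusion with generator $\Delta_H$. Introduce half-space coordinates $(\xi,y)\in\R^2\times(0,\infty)$ by
$$v_0=\frac{|\xi|^2+y^2+1}{2y},\qquad\hat v=\frac{(2\xi,\ |\xi|^2+y^2-1)}{|\xi|^2+y^2+1}.$$
Then $\Delta_H=y^2\Delta_{\xi,y}-y\partial_y$. Consequently,
$$y_\sigma=y_0\exp\big(\sqrt2\,\mathcal B_\sigma-2\sigma\big),\qquad d\xi_\sigma=\sqrt2\,y_\sigma\,d\mathcal B'_\sigma,$$
for independent Brownian motions $\mathcal B$ and $\mathcal B'$. Almost surely $y_\sigma=\exp(-2\sigma+o(\sigma))$, and $\xi_\sigma$ has a limit $\xi_\infty$. Given $y$, the difference $\xi_\infty-\xi_\sigma$ is a Brownian motion evaluated at $2\int_\sigma^\infty y^2$. Hence $|\xi_\infty-\xi_\sigma|\le\exp(-2\sigma+o(\sigma))$.

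It follows that both $V^0$ and $t$ equal $\exp(2\sigma+o(\sigma))$, and that there is $\omega_\infty\in\Sp^2$ with $|\hat V_t-\omega_\infty|\le t^{-1+o(1)}$. Thus
$$1-\hat V_t\cdot\omega_\infty=\tfrac12\big(|\hat V_t-\omega_\infty|^2+(V^0_t)^{-2}\big)\le t^{-2+o(1)},$$
so $t-X_t\cdot\omega_\infty$ has a finite limit $U$. Since $|X_t-t\omega_\infty|\le t^{o(1)}$, we also have $|X_t|-X_t\cdot\omega_\infty\to0$. Therefore
\begin{equation}\label{as}
\big(t-|X_t|,\ X_t/|X_t|\big)\to(U,\omega_\infty)\qquad\text{almost surely.}
\end{equation}

\emph{Step 2: Energies.} For each integer $n\ge1$,
$$\nabla_v\cdot(D\nabla_vv_0^n)=n(n+2)v_0^{n-1}-n(n-1)v_0^{n-3}.$$
By induction, $\EE(V^0_t/t)^n\to(n+2)!/2$. These are the moments of the law $\frac12r^2\exp(-r)\,dr$, and they determine it. Hence $\EE\varphi(V^0_t/t)\to\langle\varphi\rangle$ for every starting point and starting time.

By the Markov property, $\EE[F\varphi(V_t^0/t)]\to\langle\varphi\rangle\EE F$ whenever $F$ is bounded and depends on the path up to a fixed time. By approximation in $L^1$, the same holds for all bounded measurable $F$. In view of \eqref{as}, we obtain \eqref{lin1} in the sense of narrow convergence of measures, where $W_Tg$ is the law of $(U,\omega_\infty)$ integrated against the initial density $g$.

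\emph{Step 3: Strong convergence.} Suppose first that $g\in C_c^\infty$, and let
$$\varrho(t,x)=\int\varphi(v_0/t)\,S(t-T)g\,dv .$$
The semigroup commutes with translations in $x$ and with simultaneous rotations of $x$ and $v$. Hence $\nabla\varrho$ and $x\times\nabla\varrho$ are bounded in $L^1(\R^3)$ uniformly in $t$. By Hardy's inequality, so is $\varrho/|x|$. Thus $\mcN^\varphi_tS(t-T)g$ is bounded in $W^{1,1}(\R\times\Sp^2)$. It is tight as $t\to\infty$ by \eqref{as}, and Rellich's theorem shows that it converges in $L^1$. In particular $W_Tg\in L^1$. All of the maps involved are uniformly bounded, so \eqref{lin1} extends to every $g\in L^1$.

\emph{Step 4: Proof of \eqref{lin2}.} The norm $\norm{S(t-T)g}_1$ decreases to a limit $\ell$, and $\ell\ge\norm{W_Tg}_1$ by \eqref{lin1} with $\varphi=1$. For the converse we use Bailleul's description of the Poisson boundary of Dudley's diffusion \cite{Bai} (see also \cite{BR}): \emph{every bounded smooth solution of $\mcL^\dagger H=0$ on $\R\times\R^6$ has the form $H(t,x,v)=\EE_{t,x,v}\,\eta(U,\omega_\infty)$ for a bounded Borel function $\eta$.} The normalization of the diffusion coefficient is immaterial here, since it can be changed by a dilation of spacetime.

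For $n>T$ and $t\in(-\infty,n)$, let
$$H_n(t,x,v)=\EE_{t,x,v}\big[\operatorname{sgn}\big(S(n-T)g\big)(X_n,V_n)\big].$$
Then $|H_n|\le1$, $\mcL^\dagger H_n=0$, and $\iint gH_n(T)=\norm{S(n-T)g}_1$. The operator $\mcL^\dagger$ satisfies H\"ormander's condition, because $\nabla_v\hat v$ is invertible. By hypoellipticity, a subsequence of $H_n$ converges locally uniformly to a smooth solution $H$ with $|H|\le1$. Let $\eta$ represent $H$. By martingale convergence, $H(t,X_t,V_t)\to\eta(U,\omega_\infty)$, so $|\eta(U,\omega_\infty)|\le1$ almost surely and we may assume that $|\eta|\le1$. Finally,
$$\ell=\iint gH(T)\,dv\,dx=\iint\eta\,W_Tg\,du\,d\omega\le\norm{W_Tg}_1 .$$
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

In both theorems, existence is given by Lemma \ref{Lexist} and \eqref{free} by Lemma \ref{Lfree}. Let $\epsilon(T)$ denote the supremum in \eqref{free}, so that $\epsilon(T)\to0$.

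\begin{proof}[Proof of Theorem \ref{T1}]
Only (b), (c), and (d) remain. Put $N^T=W_Tf(T)$. By \eqref{lin1},
\begin{equation}\label{NT}
\limsup_{t\to\infty}\norm{\mcN_t^\varphi f(t)-\langle\varphi\rangle N^T}_1\le\norm\varphi_\infty\epsilon(T).
\end{equation}
Taking $\varphi=1$, we find $\Vert N^T-N^{T'}\Vert_1\le\epsilon(T)+\epsilon(T')$. Hence $N^T$ converges in $L^1$ to a nonnegative function $N$ of integral $M$. Letting $T\to\infty$ in \eqref{NT} proves (b).

Next, apply (b) with $\varphi(r)=\min\{r,L\}$, integrate over $\R\times\Sp^2$, and let $L\to\infty$. This gives
$$\liminf_{t\to\infty}\frac1t\iint v_0f(t)\,dv\,dx\ge M\int_0^\infty\frac{r^3}2\exp(-r)\,dr=3M .$$
By \eqref{energy}, the sum of the particle and field energies is at most $C+3Mt$. Both limits in (c) follow.

Finally, for two solutions, \eqref{lin2} shows that
$$\lim_{t\to\infty}\norm{S(t-T)\big(f_1(T)-f_2(T)\big)}_1=\norm{N_1^T-N_2^T}_1 .$$
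For $t\ge T$, the norm on the left differs from $\norm{f_1(t)-f_2(t)}_1$ by at most $\epsilon_1(T)+\epsilon_2(T)$. Letting $T\to\infty$ proves (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
In case (C) the free process solves $dX=V\,dt$, $dV=-V\,dt+\sqrt2\,d\mathcal B$. For any fixed starting point and time, $(X_t/\sqrt{2t},V_t)$ is a Gaussian vector. Since $d(X+V)=\sqrt2\,d\mathcal B$, its mean tends to zero and its covariance tends to the identity. Its law therefore converges to the standard Gaussian in total variation. Let $\mathcal G(t)$ denote the profile in the statement of the theorem. Integrating over the starting point and using dominated convergence, we find $\norm{S(t-T)f(T)-\mathcal G(t)}_1\to0$ for each fixed $T$. Hence
$$\limsup_{t\to\infty}\norm{f(t)-\mathcal G(t)}_1\le\epsilon(T),$$
and we conclude by letting $T\to\infty$.
\end{proof}

\end{document}
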